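\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The variation of the maximal function in high dimensions]{On the sharp dimension dependence in the variation bound for the centered maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the centered Hardy-Littlewood maximal operator over Euclidean balls in $\R^d$, $d\ge2$. We prove that every function of bounded variation satisfies
$$\Var(Mf)\le C\sqrt d\,\log d\,\Var(f),$$
with $C$ an absolute constant. This matches a lower bound of Carneiro and Weigt, and so determines the order of the best constant in the endpoint inequality of Haj\l asz and Onninen. The inequality is deduced from a stronger one: the variation of $Mf$ in any fixed direction is at most $C\log d\,\Var(f)$.
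\end{abstract}

\maketitle

\section{Introduction}

Averaging a function cannot increase its variation, and one would like to know how much of this survives when a supremum of averages is taken. Write $B_r=B(0,r)$, and for $f\in L^1_{loc}(\R^d)$ put
\begin{equation*}
A_rf(x)=\frac1{|B_r|}\int_{B(x,r)}f(y)\,dy,\qquad Mf=\sup_{r>0}A_r|f|.
\end{equation*}
Kinnunen \cite{Ki} showed that $|\nabla Mf|\le M|\nabla f|$. Together with Stein's theorem \cite{St}, this gives $\|\nabla Mf\|_p\le C_p\|\nabla f\|_p$ for $p>1$, with a constant that does not depend on $d$. The argument says nothing about $p=1$, and Haj\l asz and Onninen \cite{HO} asked what happens there.

\medskip
\noindent{\bf Question A}: Does $\|\nabla Mf\|_{L^1(\R^d)}\le C_d\|\nabla f\|_{L^1(\R^d)}$ hold with a finite constant $C_d$?
\medskip

The first answers were one-dimensional. The non-centered operator was treated by Tanaka \cite{Ta} and by Aldaz and P\'erez L\'azaro \cite{AP}, and the centered one by Kurka \cite{Ku}. The analogues on $\Z$ were introduced by Bober, Carneiro, Hughes and Pierce \cite{BCHP}; see also \cite{Te}. In higher dimensions, Luiro \cite{Lu} handled the non-centered operator on radial functions, and Weigt \cite{We} the non-centered operator over cubes. Question A was recently answered affirmatively for $d=2$ in a preprint of OpenAI \cite{OAI}, and then for all $d\ge2$ by Long \cite[Corollary 1.3]{Lo}, whose statement leaves the constant unspecified.

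\subsection{The high-dimensional setting}
We write $\Var(f)=|Df|(\R^d)$ for the total variation and $\Var_e(f)=|e\cdot Df|(\R^d)$ for the variation in the direction of a unit vector $e$. The space $BV(\R^d)$ consists of the integrable functions of finite variation. From now on $C_d$ is the least constant such that
\begin{equation*}
\Var(Mf)\le C_d\Var(f)\qquad\text{for all }f\in BV(\R^d).
\end{equation*}
Carneiro and Weigt \cite{CW} discovered that, in contrast with the case $p>1$, this constant is unbounded in $d$: the characteristic function of a ball gives $C_d\gtrsim\sqrt d\log d$. They proved an upper bound of the same order for radial decreasing functions and for radial characteristic functions, and they raised the problem of the sharp dependence on the dimension. For the operator $M$ it reads as follows.

\medskip
\noindent{\bf Question B}: What is the order of growth of $C_d$?
\medskip

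Our main result answers this question, with no symmetry or other restriction on $f$.

\begin{theorem}\label{thm1}
There are absolute constants $c,C>0$ such that, for all $d\ge2$,
\begin{equation*}
c\sqrt d\,\log d\le C_d\le C\sqrt d\,\log d.
\end{equation*}
\end{theorem}

The upper bound is the new part. By \cite[Corollary 1.3]{Lo}, $Mf\in W^{1,1}_{loc}(\R^d)$ whenever $f\in W^{1,1}(\R^d)$, so Question A holds with the constant $C\sqrt d\log d$. The factor $\sqrt d$ only accounts for passing from one partial derivative to the whole gradient, as our second result shows.

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that, for all $d\ge2$, all $f\in BV(\R^d)$ and all unit vectors $e$,
\begin{equation*}
\Var_e(Mf)\le C\log d\,\Var(f).
\end{equation*}
\end{theorem}

By Theorem \ref{thm1} and rotation invariance, the factor $\log d$ is also of the best possible order.

The proof is self-contained, but its general scheme is that of \cite{OAI} as developed in \cite{Lo}. From these works we take four ideas: following a random history of directions through the scales; splitting $\nabla f$ into a part with values in a cone and small pieces of mean zero; using mixtures of balls with vanishing radial moment; and a sweeping argument for thin shells. Grouping the radii into blocks whose ratio is a power of $d$ is an idea of Stein and Str\"omberg \cite{SS}.

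Two new ingredients give the sharp order. Lemma \ref{band} is a dimension-free estimate for one block of radii. It uses the fact that $\nabla f$ is a gradient; the corresponding bound for a general vector field carries a factor $d$. Lemma \ref{iso} uses monotone regression along lines to show that this estimate need only be paid for the part of $\nabla f$ that leaves a cone. The rest of the argument is arranged so that every other loss is a power of $d$ multiplied by a negative power of the block ratio.

We do not address the exact value of the constant when $d=1$. The question of \cite{BCHP}, whether $\Var(Mf)\le\Var(f)$ in one dimension, is left open here.

Throughout, $X\lesssim Y$ means $X\le CY$ with an absolute constant, and $t_\pm=\max(\pm t,0)$.

\section{Proof of Theorem \ref{thm1}}

The mean of $|e\cdot p|$ over unit vectors $e$ is a multiple of $|p|$, with a factor comparable to $d^{-1/2}$. The upper bound therefore follows by averaging Theorem \ref{thm2} over $e$.

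For completeness we include a short proof of the lower bound of \cite[Corollary 1.5]{CW}. Write $M\one_{B_1}(x)=G(|x|)$. Test the variation against the field $x/|x|$, cut off at a large radius. Since $G(\rho)=O(\rho^{-d})$ at infinity, the cutoff contributes nothing in the limit, and
\begin{equation}\label{low}
\frac{\Var(M\one_{B_1})}{\Var(\one_{B_1})}\ge(d-1)\int_0^\infty G(\rho)\rho^{d-2}\,d\rho .
\end{equation}
The range $\rho<1$ contributes $1$. Let $2\le\rho\le\sqrt d$. The ball with center $(\rho,0,\dots,0)$ and radius $(\rho^2-1)^{1/2}$ contains the slice
$$\{y\in B_1: 1/\rho\le y_1\le1/\rho+\rho/(10d)\}.$$
On this slice $1-y_1^2\ge(1-\rho^{-2})(1-\frac1{3d})$, so its measure is $\gtrsim \rho\, d^{-1/2}(1-\rho^{-2})^{d/2}|B_1|$. Hence $G(\rho)\gtrsim d^{-1/2}\rho^{1-d}$, and \eqref{low} gives $C_d\gtrsim\sqrt d\log d$.

\section{Proof of Theorem \ref{thm2}}

Put
$$R=(2d)^K,\qquad \eta=\frac1{100d},$$
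where $K$ is a large absolute constant. Implied constants do not depend on $K$, which is chosen to make finitely many expressions of the form $Cd^C(\log R)R^{-\alpha}$, with $\alpha>0$, small. Balls whose radii have ratio $1+O(\eta)$ have comparable volumes. We shall also use the identity
\begin{equation}\label{env}
\int_{\R^d}\sup_{a\le r\le b}\frac{\one_{B_r}(x)}{|B_r|}\,dx=1+d\log(b/a).
\end{equation}

Let $f\in C_c^\infty(\R^d)$ be real-valued and put $V=\|\nabla f\|_1$. Fix an integer $J\ge4$, let $s_l=R^{l-J/2}$, and define the compactly supported Lipschitz functions
\begin{equation*}
b_k=\max_{s_{k-2}\le r\le s_{k-1}}A_rf\quad(3\le k\le J),\qquad g=\max_{3\le k\le J}b_k .
\end{equation*}
We will prove that
\begin{equation}\label{goal}
\|\partial_eg\|_1\lesssim(\log R)\,V .
\end{equation}

This suffices. Given $F\in BV(\R^d)$, approximate $|F|$ in $L^1$ by functions $f\in C_c^\infty$ with $\|\nabla f\|_1\to\Var(|F|)\le\Var(F)$. For fixed $J$ the corresponding functions $g$ converge uniformly. As $J\to\infty$ their limits increase to $MF$, which is locally integrable because $F\in L^{d/(d-1)}$. Theorem \ref{thm2} then follows from the lower semicontinuity of $\Var_e$.

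\subsection{Local directions}
Let $\psi$ be the probability density proportional to $\min\{1,(1-|x|)_+/\eta\}$. For $l\ge1$ put
\begin{equation*}
\psi_l=s_l^{-d}\psi(\cdot/s_l),\qquad\varphi_l=\psi_l*\dots*\psi_1,\qquad f_l=\varphi_l*f,\qquad m_l=\nabla f_l,
\end{equation*}
and let $f_0=f$, $m_0=\nabla f$. Since $m_l=\psi_l*m_{l-1}$, the norms $\|m_l\|_1$ are non-increasing. Define the windows
$$W_l'(\xi)=B(\xi,(1+\eta)s_l),\qquad W_l(\xi)=B(\xi,(1+2\eta)s_l).$$
Both $\psi_l$ and $\varphi_l$ are supported in $W_l'(0)$, and
\begin{equation}\label{ker}
\psi_l,\ \varphi_l\lesssim\frac1{|W_l|},\qquad|\nabla\psi_l|,\ |\nabla\varphi_l|\lesssim\frac d{s_l|W_l|}.
\end{equation}

Let $\Phi_l$ be the uniform probability density on $B_{(1+3\eta)s_l}$, and write
$$\Phi_l*m_{l-1}(\xi)=a_l(\xi)N_l(\xi),\qquad a_l\ge0,\quad|N_l|=1,$$
with $N_l$ a fixed unit vector where $a_l=0$. For $0\le j<l$ let $\Phi_{l,j}=\Phi_l*\psi_{l-1}*\dots*\psi_{j+1}$, so that $\Phi_{l,l-1}=\Phi_l$ and $\Phi_{l,j}*m_j=a_lN_l$. The {\it excess}
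\begin{equation*}
E_{l,j}(\xi)=\int\Phi_{l,j}(x-\xi)\big(|m_j(x)|-N_l(\xi)\cdot m_j(x)\big)\,dx=\Phi_{l,j}*|m_j|(\xi)-a_l(\xi)
\end{equation*}
measures how far $m_j$ is from pointing in the direction $N_l(\xi)$. Since $\Phi_{l,j}\gtrsim1/|W_l|$ on $W_l(0)$, we have
\begin{equation}\label{win}
\begin{split}
\frac1{|W_l|}\int_{W_l(\xi)}\big(|m_j|-N_l(\xi)\cdot m_j\big)&\lesssim E_{l,j}(\xi),\\
\frac1{|W_l|}\int_{W_l(\xi)}|m_j|&\lesssim a_l(\xi)+E_{l,j}(\xi).
\end{split}
\end{equation}

\begin{lemma}\label{excess}
We have $\displaystyle\sum_{0\le j<l\le J}2^{j-l}\|E_{l,j}\|_1\lesssim V$.
\end{lemma}

\begin{proof}
Let $P=\psi_{l+1}*\psi_l$, and let $P'$ be the uniform probability density on $B_{(1-3\eta)s_{l+1}}$. Then $P'*\Phi_l\le2P$. If $n(\zeta)$ is the direction of $m_{l+1}(\zeta)=P*m_{l-1}(\zeta)$, then
\begin{align*}
\|m_{l-1}\|_1-\|m_{l+1}\|_1&=\iint P(\zeta-x)\big(|m_{l-1}(x)|-n(\zeta)\cdot m_{l-1}(x)\big)\,dx\,d\zeta\\
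&\ge\frac12\iint P'(\zeta-\xi)\big(\Phi_l*|m_{l-1}|(\xi)-a_l(\xi)\big)\,d\xi\,d\zeta\\
&=\frac12\big(\|m_{l-1}\|_1-\|a_l\|_1\big).
\end{align*}
Therefore
$$\|E_{l,j}\|_1=\|m_j\|_1-\|a_l\|_1\le2\big(\|m_j\|_1-\|m_{l+1}\|_1\big).$$
For fixed $l-j$, the sum of the right hand side over $l$ telescopes to at most $2(l-j+1)V$.
\end{proof}

The next lemma says that $b_k$ is nearly increasing in every direction close to the local one. It is the heart of the proof, and we postpone it to Section \ref{seclocal}.

\begin{lemma}\label{local}
Let $3\le k\le J$ and $\xi\in\R^d$, and let $N,w$ be unit vectors with $|w-N|\le1/10$. Then
\begin{equation*}
\int_{W_k'(\xi)}(\partial_wb_k)_-\lesssim\log R\,\sum_{j=0}^{k-3}2^{j-k}\int_{W_k(\xi)}\big(|m_j|-N\cdot m_j\big).
\end{equation*}
\end{lemma}

\subsection{A history of directions}
For $x\in\R^d$ consider the random walk $\xi_0=x,\xi_1,\dots,\xi_J$ whose increments $\xi_l-\xi_{l-1}$ are independent with densities $\psi_l$. Thus $\xi_l-x$ has density $\varphi_l$. For unit vectors $v,n$ let
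$$q(v,n)=\min\big\{1,(50|v-n|-1)_+^2\big\}.$$
We define random unit vectors $v_J,\dots,v_3$ from the top down. Put $v_J=N_J(\xi_J)$, and say that there is a {\it reset} at level $J$. For $l<J$, a reset occurs at level $l$ with probability $q(v_{l+1},N_l(\xi_l))$. In that case $v_l=N_l(\xi_l)$; otherwise $v_l=v_{l+1}$. We always have
\begin{equation}\label{close}
|v_l-N_l(\xi_l)|\le1/25 .
\end{equation}
The history down to level $l$ depends on $\xi_0,\dots,\xi_l$ only through $\xi_l$. Given $\xi_l=\xi$, let $\pi_l(\xi,dv)$ be the law of $v_{l+1}$, let $\pi_l^+(\xi,dv)$ be the law of $v_l$, and let $Q_l(\xi)$ be the probability of a reset at level $l$. Then $\pi_l=\psi_{l+1}*\pi^+_{l+1}$, with convolution in $\xi$. Set
\begin{equation*}
O_l=\int Q_l\,\big(\psi_l*|m_{l-1}|\big),\qquad X_l=\int Q_l\,a_l .
\end{equation*}

\begin{lemma}\label{pack}
We have $\displaystyle\sum_{l=3}^J(O_l+X_l)\lesssim V$.
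\end{lemma}

\begin{proof}
Clearly $O_J,X_J\le V$, so let $l<J$. If $\hat p$ is the direction of a vector $p$, then $|p|\,|\hat p-n|^2=2(|p|-n\cdot p)$ for every unit vector $n$. It follows that
\begin{equation}\label{gain}
(n-v)\cdot p\ge\tfrac14|n-v|^2|p|-2(|p|-n\cdot p).
\end{equation}
Let $I_l=\iint v\cdot m_l(\xi)\,\pi_l^+(\xi,dv)\,d\xi$, so that $|I_l|\le V$. Replacing $\pi_l^+$ by $\pi_l$ in this integral gives $I_{l+1}$. Hence
\begin{align*}
I_l-I_{l+1}&=\iint q(v,N_l(\xi))\,(N_l(\xi)-v)\cdot m_l(\xi)\,\pi_l(\xi,dv)\,d\xi\\
&\ge10^{-4}O_l-C\|E_{l,l-1}\|_1 .
\end{align*}
Here we wrote $m_l=\psi_l*m_{l-1}$ and applied \eqref{gain}, noting that $|v-n|>1/50$ where $q(v,n)>0$. Summing and using Lemma \ref{excess}, we get $\sum O_l\lesssim V$.

The quantity $X_l$ involves a slightly larger window than $O_l$ and needs a further argument. For a family $\varpi(x,dv)$ of measures on the sphere, write
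$$\langle\varpi\rangle=\iint|m_{l-1}(x)|\,q(v,\widehat{m}_{l-1}(x))\,\varpi(x,dv)\,dx.$$
Since $\sqrt q$ is Lipschitz, $q(v,n)\lesssim q(v,n')+|n-n'|^2$. Using this to exchange $\widehat m_{l-1}(x)$ with $N_l(\xi)$ or $N_{l+1}(\xi)$ gives
\begin{align*}
X_l&\lesssim\langle\Phi_l*\pi_l\rangle+\|E_{l,l-1}\|_1,\\
\langle\psi_l*\pi_l\rangle&\lesssim O_l+\|E_{l,l-1}\|_1,\\
\langle\Phi_{l+1,l-1}*\pi^+_{l+1}\rangle&\lesssim X_{l+1}+\|E_{l+1,l-1}\|_1 .
\end{align*}
In the last line we also used $\int q(v,N_{l+1}(\xi))\,\pi_{l+1}^+(\xi,dv)\le Q_{l+1}(\xi)$, which holds because a reset makes the integrand vanish. By \eqref{ker},
$$|\Phi_l*\psi_{l+1}-\psi_l*\psi_{l+1}|\lesssim\frac dR\,\Phi_{l+1,l-1}.$$
Since $\pi_l=\psi_{l+1}*\pi_{l+1}^+$, we conclude that
$$X_l\lesssim O_l+\|E_{l,l-1}\|_1+\|E_{l+1,l-1}\|_1+\frac dR\,X_{l+1}.$$
Sum over $l$ and absorb the last term.
\end{proof}

\subsection{Proof of \eqref{goal}}
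The resets divide $\{3,\dots,J\}$ into {\it runs} $[l,i]$: there is a reset at $i$, there is none at $l,\dots,i-1$, and the interval is maximal with these properties. On a run all the vectors $v_k$ equal $v_i$. Let $G_{l,i}=\max_{l\le k\le i}b_k$, let $\E_x$ denote expectation for the walk started at $x$, and put
\begin{equation*}
\Lambda(x)=\E_x\sum_{\text{runs }[l,i]}v_i\cdot\nabla G_{l,i}(x).
\end{equation*}
We estimate $\int\Lambda$ from both sides.

\medskip
\noindent{\it The lower bound.} Let $w_k^\pm$ be the directions of $v_k\pm e/50$, and let
$$\mathcal E_k=(w_k^+\cdot\nabla b_k)_-+(w_k^-\cdot\nabla b_k)_-.$$
Then $v_k\cdot\nabla b_k\ge\frac1{50}|\partial_eb_k|-2\mathcal E_k$. For almost every $x$, the gradient of $G_{l,i}$ equals that of any $b_k$ attaining the maximum, and one of the runs has $\nabla G_{l,i}(x)=\nabla g(x)$. Therefore
$$\Lambda(x)\ge\frac1{50}|\partial_eg(x)|-2\sum_k\E_x\,\mathcal E_k(x).$$
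By \eqref{close} we have $|w_k^\pm-N_k(\xi_k)|\le1/10$. The pair $(\xi_k,v_k)$ has law $\varphi_k(\xi-x)\,\pi_k^+(\xi,dv)\,d\xi$. We fix $(\xi,v)$ and integrate first in $x$. By \eqref{ker}, Lemma \ref{local} and \eqref{win},
$$\int\E_x\,\mathcal E_k(x)\,dx\lesssim\log R\,\sum_{j\le k-3}2^{j-k}\|E_{k,j}\|_1 .$$
Lemma \ref{excess} now gives
\begin{equation}\label{below}
\|\partial_eg\|_1\le50\int\Lambda+C(\log R)V .
\end{equation}

\medskip
\noindent{\it The upper bound.} Set $G_{i+1,i}=f$, and for $k\le i$ define the vector field
$$H_{k,i}(x)=\E_x\big[v_i;\ \text{reset at }i,\text{ no reset at }k,\dots,i-1\big].$$
Writing $G_{l,i}=f+\sum_{k=l}^i(G_{k,i}-G_{k+1,i})$ and integrating by parts, we obtain
\begin{equation}\label{parts}
\int\Lambda=\sum_i\int H_{i,i}\cdot\nabla f-\sum_{k\le i}\int(\operatorname{div}H_{k,i})\,(G_{k,i}-G_{k+1,i}).
\end{equation}
The first sum equals $\sum_i\int Q_i\,N_i\cdot m_i$, which is at most $\sum_iO_i\lesssim V$.

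For the second sum, let
$$o_k=\max_{s_{k-2}\le r\le s_{k-1}}|A_rf-f|.$$
Consecutive blocks of radii share an endpoint, so $|G_{k,i}-G_{k+1,i}|\le2o_k$. Also,
$$H_{k,i}=H_{i,i}-\sum_{l=k}^{i-1}\E_x\big[v_i;\ \text{resets at }i\text{ and }l,\text{ none in between}\big].$$
A term whose lowest reset is at level $l$ depends on $x$ only through the density $\varphi_l(\xi_l-x)$. For fixed $l$, the events in the last sum are disjoint as $i$ varies. Hence
$$\sum_{i\ge k}|\operatorname{div}H_{k,i}(x)|\le2\sum_{l\ge k}\int|\nabla\varphi_l(\xi-x)|\,Q_l(\xi)\,d\xi .$$
By \eqref{ker}, the second sum in \eqref{parts} is bounded in absolute value by a constant times
\begin{equation}\label{bdry}
\sum_l\frac d{s_l}\int Q_l(\xi)\sum_{k\le l}\Big(\frac1{|W_l|}\int_{W_l'(\xi)}o_k\Big)\,d\xi .
\end{equation}
Write $f=f_{k-1}+\sum_{j\le k-2}(f_j-f_{j+1})$. For the first term we use
$$|A_rf_{k-1}-f_{k-1}|\le\int_0^rA_t|m_{k-1}|\,dt.$$
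For the others we use \eqref{env}, together with the fact that the $L^1$-norm of $f_j-f_{j+1}$ on a set is at most $s_{j+1}$ times that of $m_j$ on its $s_{j+1}$-neighborhood. For $k\le l$ this gives
$$\int_{W_l'(\xi)}o_k\lesssim d\log R\,\sum_{j=0}^{k-1}\min(s_{j+1},s_{k-1})\int_{W_l(\xi)}|m_j|.$$
For $j<l$ and $K$ large, $d^2(\log R)(l-j)R^{-\max(l-j-1,1)}\lesssim2^{j-l}$. By \eqref{win}, the expression \eqref{bdry} is therefore at most a constant times
$$\sum_{j<l}2^{j-l}\big(X_l+\|E_{l,j}\|_1\big)\lesssim V,$$
where we used Lemmas \ref{excess} and \ref{pack}. Thus $\int\Lambda\lesssim V$, and \eqref{below} yields \eqref{goal}. It remains to prove Lemma \ref{local}.

\section{Proof of Lemma \ref{local}}\label{seclocal}

Rescale so that the radii in $b_k$ range over $[1,R]$, and put $L=k-3$. Then $s_L=1/R$ and $s_k=R^2$. Let $U=W_k'(\xi)$ and note that $U+B_{10R}\subset W_k(\xi)$. Define
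\begin{equation*}
\Psi(p)=|p|-N\cdot p,\qquad\Gamma=\{p:\Psi(p)\le|p|/10\},\qquad\Gamma_0=\{p:\Psi(p)\le|p|/200\}.
\end{equation*}
The function $\Psi$ is convex and homogeneous, $\Gamma$ is a convex cone, and $w\cdot p\ge|p|/2$ on $\Gamma$. We have to show that
\begin{equation}\label{localgoal}
\int_U(\partial_wb_k)_-\lesssim\log R\,\sum_{l=0}^L2^{l-L}\int_{U+B_{10R}}\Psi(m_l).
\end{equation}
We first treat the smoothed function $f_L$. We then show that, at a maximizing radius, the finer scales of $f$ make little difference.

\subsection{One block of radii}

\begin{lemma}\label{band}
Let $h$ be Lipschitz, let $\Omega$ be a bounded open set, and let $0<a<b$. For every unit vector $w$,
\begin{equation*}
\int_\Omega\sup_{a\le t\le b}|\partial_wA_th|\le\big(1+2\log(b/a)\big)\int_{\Omega+B_b}|\nabla h| .
\end{equation*}
\end{lemma}

\begin{proof}
By mollification and Fatou's lemma we may assume that $h$ is smooth. We have $\partial_tA_th(x)=|B_1|^{-1}\int_{B_1}y\cdot\nabla h(x+ty)\,dy$. Differentiate in the direction $w$ and apply the divergence theorem in $y$. With $d\theta$ the uniform probability measure on the sphere, the result is
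\begin{equation*}
t\,\partial_t\partial_wA_th(x)=d\int_{S^{d-1}}(\theta\cdot w)\big(\theta\cdot\nabla h(x+t\theta)\big)\,d\theta-A_t\partial_wh(x).
\end{equation*}
By the Cauchy-Schwarz inequality, $d\int|\theta\cdot w|\,|\theta\cdot p|\,d\theta\le|p|$ for every vector $p$. Hence
$$\int_\Omega|\partial_t\partial_wA_th|\le\frac2t\int_{\Omega+B_b}|\nabla h|\qquad(t<b).$$
Integrate over $a<t<b$ and add the contribution of $t=a$.
\end{proof}

\begin{lemma}\label{iso}
Let $h\in C_c^\infty(\R^d)$ and $h^*=\sup_{1/2\le t\le2R}(\partial_wA_th)_-$. Then
\begin{equation*}
\int_Uh^*\lesssim\log R\int_{U+B_{10R}}\Psi(\nabla h).
\end{equation*}
\end{lemma}

\begin{proof}
For a Lipschitz function $F$ on $[0,\ell]$, let $\mathcal IF$ be the derivative of the greatest convex minorant of a primitive of $F$. This is the classical monotone regression (see \cite{BBBB}), and
$$\mathcal IF(s)=\sup_{a<s}\,\inf_{b>s}\frac1{b-a}\int_a^bF.$$
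The function $\mathcal IF$ is non-decreasing, and it is locally constant where it differs from $F$. Its Lipschitz constant is at most that of $F$, and
$$\mathcal IF(0)\le F(0),\qquad\mathcal IF(\ell)\ge F(\ell).$$
The map $\mathcal I$ preserves order and integrals and commutes with adding constants. It is therefore a contraction in both $L^\infty$ and $L^1$ (cf.\ \cite{CT}).

Cut $\R^d$ into slabs of width $8R$ orthogonal to $w$. In each slab, apply $\mathcal I$ to $h$ on every segment parallel to $w$. Call the result $h_0$ and put $h_1=h-h_0$. Both functions are Lipschitz in each slab. For almost every segment $I$, with $Z=I\cap\{h_1\ne0\}$, we claim that
\begin{equation}\label{segment}
\int_I|\nabla h_1|\le2\int_Z|\nabla h|\le2\int_I\big(|\nabla h|-2\partial_wh\big)_+\lesssim\int_I\Psi(\nabla h).
\end{equation}

Almost everywhere on $I\setminus Z$ we have $\nabla h_0=\nabla h$, and almost everywhere on $Z$ we have $\partial_wh_0=0$. For $e'\perp w$, the $L^1$-contraction applied to difference quotients gives $\int_I|\partial_{e'}h_0|\le\int_I|\partial_{e'}h|$. We may remove $I\setminus Z$ from both sides. Averaging over unit vectors $e'\perp w$ then gives $\int_Z|\nabla h_0|\le\int_Z|\nabla h|$, which proves the first inequality in \eqref{segment}. The inequalities at the endpoints give $\int_Z\partial_wh=\int_I\partial_wh_1\le0$, which proves the second. The third holds because $|p|-2w\cdot p\le0$ on $\Gamma$, while $|p|\le10\Psi(p)$ off $\Gamma$.

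If $B(x,2R)$ lies in a slab, then $h^*(x)\le\sup_{1/2\le t\le 2R}|\partial_wA_th_1(x)|$, since $\partial_wh_0\ge0$ there. Apply Lemma \ref{band} and \eqref{segment} in each slab and sum. This proves the required bound for the integral over such points $x\in U$. Every $x$ is such a point for half of the translates of the family of slabs, so averaging over the translates finishes the proof.
\end{proof}

\subsection{Splitting the gradient}
Let $\nu_l=m_l\one_{\{m_l\notin\Gamma_0\}}$, so that $|\nu_l|\le200\Psi(m_l)$, and write $\nu=\nu_L$. A vector measure is called $\Gamma$-valued if it assigns to each Borel set a vector in $\Gamma$. We write $\|\cdot\|$ for the total variation norm of a measure.

\begin{lemma}\label{split}
There is a decomposition
\begin{equation*}
\nabla f\,dy=\sigma+\nu\,dy+\sum_{l=0}^{L-1}\int\beta_{l,\zeta}\,d\zeta,\qquad\sigma=\int\sigma_\zeta\,d\zeta,
\end{equation*}
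with the following properties.
\begin{enumerate}
\item[(i)] Each $\sigma_\zeta$ is $\Gamma$-valued, is carried by $B(\zeta,2s_L)$, and has total mass $m_L(\zeta)-\nu(\zeta)$.
\item[(ii)] Each $\beta_{l,\zeta}$ has total mass zero, is carried by $B(\zeta,2s_{l+1})$, and satisfies $\|\beta_{l,\zeta}\|\lesssim\psi_{l+1}*\Psi(m_l)(\zeta)$.
\item[(iii)] The measures $|\sigma|$ and $\int|\beta_{l,\zeta}|\,d\zeta$ are absolutely continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct by induction $\Gamma$-valued measures $\sigma_{l,\zeta}$, carried by $B(\zeta,2s_l)$ and of total mass $m_l(\zeta)-\nu_l(\zeta)$. We start from the point masses $\sigma_{0,\zeta}=(m_0(\zeta)-\nu_0(\zeta))\delta_\zeta$. Given level $l$, fix $\zeta$ and put
$$\Sigma=\int\psi_{l+1}(\zeta-y)\,\sigma_{l,y}\,dy,\qquad\mu=\psi_{l+1}(\zeta-y)\,\nu_l(y)\,dy,\qquad p=m_{l+1}(\zeta).$$
The measure $\Sigma+\mu$ has total mass $p$, and $\|\Sigma\|\le2(|p|+\|\mu\|)$ because $\Sigma$ is $\Gamma$-valued.

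If $p\in\Gamma_0$ and $|p|>100\|\mu\|$, let $\lambda=100\|\mu\|/|p|$ and
$$\sigma_{l+1,\zeta}=(1-\lambda)\Sigma+\big(\lambda p+(1-\lambda)\mu(\R^d)\big)\delta_\zeta .$$
The coefficient of $\delta_\zeta$ lies in $\Gamma$: its length is at least $0.99\lambda|p|$, and its $\Psi$-value is at most $\lambda|p|/40$. In all other cases let $\sigma_{l+1,\zeta}=(p-\nu_{l+1}(\zeta))\delta_\zeta$, and note that then $|p|\lesssim\|\mu\|+\Psi(p)$. Finally set
$$\beta_{l,\zeta}=\Sigma+\mu-\sigma_{l+1,\zeta}-\nu_{l+1}(\zeta)\delta_\zeta .$$
This measure has total mass zero, and in each case
$$\|\beta_{l,\zeta}\|\lesssim\|\mu\|+\Psi(p)\lesssim\psi_{l+1}*\Psi(m_l)(\zeta),$$
by the convexity of $\Psi$. Integrate in $\zeta$, sum over $l$, and take $\sigma_\zeta=\sigma_{L,\zeta}$. Property (iii) follows by induction, since the point masses are integrated against $d\zeta$.
\end{proof}

\subsection{Thin shells}
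Write
$$S(x,r,t)=\big\{y:\big||y-x|-r\big|\le tr\big\}.$$
Let $\gamma>0$ be smaller than a suitable absolute constant times $\eta$, and put $\delta=\gamma^{24}$ and $\Delta=\gamma^8$. Let $\tau,\omega$ be finite, positive, absolutely continuous measures. We call a pair $(x,r)$ with $1\le r\le R$ {\it exceptional} if the number $T=\gamma^{-1}\tau(S(x,r,2\delta))$ is positive and
\begin{align}
\tau\big(S(x,r,\Delta)\big)&\le T/\gamma,\label{e1}\\
\omega\big(S(x,r,\Delta)\cap B(x,(1-2\delta)r)\big)&\le3T/\gamma,\label{e2}\\
\omega\big(S(x,r,2\delta)\setminus B(z,\gamma^2r)\big)&>\gamma^2T\quad\text{for all }z\in S(x,r,2\delta).\label{e3}
\end{align}
Let $\Xi(x)$ be the supremum of $T/|B_r|$ over the exceptional pairs $(x,r)$, and zero if there are none. The next lemma is a variant of the sweeping argument in \cite{OAI,Lo}.

\begin{lemma}\label{sweep}
We have $\displaystyle\int_U\Xi\lesssim\gamma\,d\log R\;\tau(U+B_{2R})$.
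\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of $(x,z)$ such that $z\in S(x,r,2\delta)$ for some exceptional pair $(x,r)$. It is $\sigma$-compact, since all the masses involved are continuous in their parameters. We have
$$\Xi(x)\lesssim\frac1\gamma\int\frac{\one_{\mathcal B}(x,z)}{|B_{|x-z|}|}\,d\tau(z).$$
Fix $z$ and a unit vector $\theta$, and write $x_t=z+t\theta$. By polar coordinates about $z$, it suffices to prove that
\begin{equation}\label{ray}
\int_{1/2}^{2R}\one_{\mathcal B}(x_t,z)\,\frac{dt}t\lesssim\gamma^4\log R .
\end{equation}

Let $\mathcal T$ be the set of $t\in[t_0,(1+\Delta/20)t_0]$ with $(x_t,z)\in\mathcal B$. For each $t\in\mathcal T$ choose an exceptional pair $(x_t,r_t)$ that witnesses this, and let $T_t$ be its value of $T$. Then $|r_t-t|\le3\delta t$. For $t,t'\in\mathcal T$ we have $S(x_{t'},r_{t'},2\delta)\subset S(x_t,r_t,\Delta)$, so \eqref{e1} gives $\gamma T_{t'}\le T_t/\gamma$. Hence there is $T_*>0$ with
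$$\gamma^2T_*\le T_t\le\gamma^{-2}T_*\qquad(t\in\mathcal T).$$

The balls $B(x_t,t)$ increase with $t$. A point $y$ with $(y-z)\cdot\theta>0$ enters them at the time $t_y=|y-z|^2/(2(y-z)\cdot\theta)$, and
\begin{equation}\label{entry}
|y-x_t|^2-t^2=|y-z|^2-2t\,(y-z)\cdot\theta=2(t_y-t)\,(y-z)\cdot\theta .
\end{equation}
Put $\ell=\gamma^{19}t_0$, and define the non-decreasing function
$$\Theta(t)=\omega\big\{y:\ |y-z|\ge\tfrac12\gamma^2t_0,\ (y-z)\cdot\theta>0,\ (1-\tfrac\Delta{20})t_0\le t_y\le t\big\}.$$
We claim that, for $t\in\mathcal T$,
\begin{equation}\label{theta}
\Theta(t+\ell)-\Theta(t-\ell)\ge\gamma^4T_*,\qquad\Theta(t-\ell)\le3\gamma^{-3}T_* .
\end{equation}

If $y\in S(x_t,r_t,2\delta)\setminus B(z,\gamma^2r_t)$, then the left hand side of \eqref{entry} is $O(\delta t_0^2)$. So $(y-z)\cdot\theta\gtrsim\gamma^4t_0$, and then $|t_y-t|\lesssim\gamma^{20}t_0$, which is less than $\ell$. The first claim now follows from \eqref{e3}.

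If $y$ is counted by $\Theta(t-\ell)$, then $(y-z)\cdot\theta=|y-z|^2/(2t_y)\gtrsim\gamma^4t_0$. By \eqref{entry} we get $t^2-|y-x_t|^2\gtrsim\gamma^{23}t_0^2$, and hence $|y-x_t|<(1-2\delta)r_t$. Moreover $|y-x_{t_y}|=t_y$, so
$$|y-x_t|\ge t-2(t-t_y)\ge(1-\Delta)r_t.$$
The second claim now follows from \eqref{e2}.

By \eqref{theta}, the function $\widetilde\Theta=\min(\Theta,4\gamma^{-3}T_*)$ increases by at least $\gamma^4T_*$ on $[t-\ell,t+\ell]$ for every $t\in\mathcal T$. On the other hand,
$$\int_\R\big(\widetilde\Theta(t+\ell)-\widetilde\Theta(t-\ell)\big)\,dt\le8\ell\gamma^{-3}T_*.$$
Therefore $|\mathcal T|\le8\gamma^{12}t_0=8\gamma^4\Delta t_0$. Covering $[1/2,2R]$ by $O(\Delta^{-1}\log R)$ such intervals gives \eqref{ray}.
\end{proof}

\subsection{Conclusion}
For $n\ge0$ let
$$\gamma_n=(2/R)^{3^n/26},\qquad\Delta_n=\gamma_n^8,\qquad\delta_n=\gamma_n^{24},\qquad\varepsilon_n=\gamma_n^{26}.$$
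Thus $\varepsilon_0=2s_L$, $\gamma_{n+1}=\gamma_n^3$ and $\Delta_{n+1}=\delta_n$. For $K$ large, $\gamma_0$ is much smaller than $\eta$.

Group the pieces of Lemma \ref{split} by size: $\beta_{l,\zeta}$ belongs to group $n$ if $\varepsilon_{n+1}<2s_{l+1}\le\varepsilon_n$. Let $\beta^n$ be the sum of the measures $\int\beta_{l,\zeta}\,d\zeta$ in group $n$, and let $\tau_n$ be the sum of the measures $\int|\beta_{l,\zeta}|\,d\zeta$ in group $n$. To $\tau_0$ we also add $|\nu|\,dy$. Only finitely many $\tau_n$ are non-zero. Put $\omega_n=|\sigma|+\tau_0+\dots+\tau_n$, and let $\Xi_n$ be the function of Lemma \ref{sweep} for the data $(\gamma_n,\tau_n,\omega_n)$. Define
\begin{gather*}
\tau_n^*(x)=\sup_{1\le r\le R}\frac{\tau_n(B(x,(1+\Delta_0)r))}{|B_r|},\qquad
\Upsilon_n(x)=\frac2{\gamma_n}\sum_{\rho\in\{1,R\}}\frac{\tau_n(S(x,\rho,5\delta_n))}{|B_\rho|},\\
\mathcal Z=\sum_n\big(\gamma_n\tau_n^*+\Upsilon_n+\Xi_n\big).
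\end{gather*}
By \eqref{env}, Fubini's theorem and Lemma \ref{sweep},
$$\int_U\mathcal Z\lesssim d\log R\sum_n\gamma_n\,\tau_n(U+B_{2R}).$$
If $\beta_{l,\zeta}$ is in group $n$, then $\gamma_n=\varepsilon_{n+1}^{1/78}\le(2R^{l-L})^{1/78}$. So for $K$ large, Lemma \ref{split} gives
\begin{equation}\label{Zbound}
\int_U\mathcal Z\lesssim\sum_{l=0}^L2^{l-L}\int_{U+B_{10R}}\Psi(m_l).
\end{equation}

Take $h=f_L$ in Lemma \ref{iso}, so that $\nabla h=m_L$. In view of that lemma and \eqref{Zbound}, the estimate \eqref{localgoal} will follow once we prove that
\begin{equation}\label{pointwise}
(\partial_wb_k(x))_-\lesssim h^*(x)+\mathcal Z(x)
\end{equation}
at every point $x$ where $b_k$ is differentiable. Fix such a point, and fix $r\in[1,R]$ with $b_k(x)=A_rf(x)$. Then $\nabla b_k(x)=A_r\nabla f(x)$. Abbreviate
$$F_n=\tau_n(S(x,r,2\delta_n)),\qquad t_n=\tau_n^*(x)|B_r|,\qquad Z=\mathcal Z(x)|B_r|,$$
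and note that $F_n\le t_n$ and $\sum_n\gamma_nt_n\le Z$.

\medskip
\noindent{\it Step 1. Balanced kernels.} Call an index $n$ {\it free} if $[(1-\delta_n)r,(1+\delta_n)r]\subset[1,R]$. We have
$$\int_{B(x,t)}(y-x)\cdot\nabla f(y)\,dy=t|B_t|\,\partial_tA_tf(x).$$
Let $n$ be free, and average this identity against a probability density proportional to $1/(t|B_t|)$. Since $r$ is a maximizing radius, the average over $[(1-\delta_n)r,r]$ is non-negative, and the average over $[r,(1+\delta_n)r]$ is non-positive. Some convex combination $\lambda_n$ of these two probability measures therefore gives zero. The kernel
$$\kappa_n=\int\one_{B(x,t)}\,d\lambda_n(t)$$
has Lipschitz constant $\lesssim1/(\delta_nr)$, equals $\one_{B(x,r)}$ outside $S(x,r,\delta_n)$, and satisfies
\begin{equation}\label{balanced}
\int\kappa_n(y)\,\big(\mathcal A(y-x)\big)\cdot\nabla f(y)\,dy=0
\end{equation}
whenever $\mathcal A$ is a multiple of the identity plus an antisymmetric matrix. Indeed, the antisymmetric part gives a divergence-free field tangent to the spheres about $x$.

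We also put $\kappa_\infty=\one_{B(x,r)}$ and $\delta_\infty=0$. If some index is free, then $1<r<R$, and \eqref{balanced} holds for $\kappa_\infty$ as well. For $j$ free or $j=\infty$, write
$$p_j=\int\kappa_j\,\partial_wf,\qquad\mathfrak m_j=\int\kappa_j\,d|\sigma| .$$
Thus $p_\infty=|B_r|\,\partial_wb_k(x)$.

Let $Y$ be a vector field with $|Y|\lesssim1$ and $|\nabla Y|\lesssim1/r$ on $B(x,2r)$. Then
\begin{equation}\label{pieces}
\Big|\int\kappa_j\,Y\cdot d\beta^n\Big|\lesssim\gamma_n^2t_n+\one_{\{n<j\}}F_n .
\end{equation}
To see this, recall that each piece in group $n$ has mass zero and diameter at most $2\varepsilon_n$. If $n\ge j$, the oscillation of $\kappa_jY$ on a piece is $\lesssim\varepsilon_n/\delta_n=\gamma_n^2$. If $n<j$, the pieces that meet $S(x,r,\delta_j)$ lie in $S(x,r,2\delta_n)$, and on the other pieces $\kappa_j$ is constant.

\medskip
\noindent{\it Step 2. Passing to a smoother kernel.} For $j$ free or $j=\infty$, let
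$$T_j=\max_{n<j}F_n/\gamma_n,\qquad\text{with }T_0=0.$$
We call $j$ {\it final} if $T_j\le\max(\mathfrak m_j,Z)$. Suppose that $j$ is not final, and choose $i<j$ with $T_j=F_i/\gamma_i$. We claim that $i$ is free and that
\begin{equation}\label{step}
|p_j-p_i|\lesssim\gamma_i^2(T_j+\mathfrak m_i)+\sum_{n>i}\gamma_n^2t_n .
\end{equation}

If $i$ were not free, we would have $T_j\le\Upsilon_i(x)|B_r|\le Z$. Now consider the conditions \eqref{e1}--\eqref{e3} for the data $(\gamma_i,\tau_i,\omega_i)$, for which $T=T_j$. Condition \eqref{e1} holds, since otherwise $T_j<\gamma_it_i\le Z$. Condition \eqref{e2} holds as well, for the following reasons. The measure $|\sigma|$ contributes at most $\mathfrak m_j<T_j$. The measure $\tau_i$ contributes at most $T_j/\gamma_i$. The measures $\tau_n$ with $n<i$ contribute at most $\sum_{n<i}F_n\le T_j$, because $\Delta_i\le\delta_n$.

The pair $(x,r)$ is not exceptional, since $T_j>Z\ge\Xi_i(x)|B_r|$. So \eqref{e3} fails, and there is a point $z\in S(x,r,2\delta_i)$ with
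\begin{equation}\label{anchor}
\omega_i\big(S(x,r,2\delta_i)\setminus B(z,\gamma_i^2r)\big)\le\gamma_i^2T_j .
\end{equation}
Let $a=z-x$ and
$$\mathcal A=|a|^{-2}\big((w\cdot a)\,\mathrm{Id}+wa^{\mathsf T}-aw^{\mathsf T}\big).$$
Then $\mathcal Aa=w$ and $\|\mathcal A\|\lesssim1/r$. The field $Y(y)=w-\mathcal A(y-x)$ vanishes at $z$, so $|Y|\lesssim\gamma_i^2$ on $B(z,\gamma_i^2r)$. By \eqref{balanced},
$$p_j-p_i=\int(\kappa_j-\kappa_i)\,Y\cdot\nabla f .$$

Insert the decomposition of Lemma \ref{split}. The function $\kappa_j-\kappa_i$ vanishes outside $S(x,r,\delta_i)$, and $|\kappa_j-\kappa_i|\le\min(1,\kappa_j+\kappa_i)$. We estimate $\sigma$, $\nu$ and the groups $n\le i$ separately inside and outside $B(z,\gamma_i^2r)$. By \eqref{anchor}, together they contribute
$$\lesssim\gamma_i^2\Big(\mathfrak m_j+\mathfrak m_i+\sum_{n\le i}F_n\Big)+\gamma_i^2T_j\lesssim\gamma_i^2(T_j+\mathfrak m_i).$$
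For the groups $n>i$ we use \eqref{pieces}, together with
$$\sum_{i<n<j}F_n\le T_j\sum_{n>i}\gamma_n\lesssim\gamma_i^2T_j.$$
This proves \eqref{step}.

Start from the index $\infty$ and repeat this step until a final index is reached; call it $j_*$. The process ends, since the indices decrease and $0$ is final. We now sum \eqref{step} over the steps.

In a step from $j$ to $i$ we have $\gamma_i^2T_j=\gamma_iF_i\le\gamma_it_i$. If a further step from $i$ to $i'$ follows, then $\gamma_i^2\mathfrak m_i\le\gamma_{i'}^2T_i\le\gamma_{i'}t_{i'}$. Each term $\gamma_n^2t_n$ occurs in at most $n$ steps, and $n\gamma_n\le1$. Hence
\begin{equation}\label{total}
|p_\infty-p_{j_*}|\lesssim D,\qquad\text{where }D:=\gamma_0\mathfrak m_{j_*}+Z .
\end{equation}

\medskip
\noindent{\it Step 3. The final kernel.} Write $\kappa=\kappa_{j_*}=\int\one_{B(x,t)}\,d\lambda(t)$ and
$$P=\int\kappa\,w\cdot d\sigma+\int\kappa\,w\cdot\nu\,dy .$$
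Since $j_*$ is final, $\sum_{n<j_*}F_n\lesssim\gamma_0T_{j_*}\le D$. Applying \eqref{pieces} with $Y=w$ and using \eqref{total}, we get
\begin{equation}\label{f1}
|p_\infty-P|\lesssim D .
\end{equation}

Let $\kappa^-=\int\one_{B(x,t-2s_L)}\,d\lambda(t)$. The measure $w\cdot\sigma_\zeta$ is non-negative, and it is carried by a ball on which $\kappa\ge\kappa^-(\zeta)$. By Lemma \ref{split}(i),
$$P\ge\int\kappa^-\,w\cdot m_L-\int(\kappa-\kappa^-)\,|\nu| .$$
The first integral is at least $-Ch^*(x)|B_r|$, by the definition of $h^*$. If $j_*\ge1$, the second integral is at most $F_0\le D$. If $j_*=0$, it is $\lesssim(\varepsilon_0/\delta_0)\,t_0\le D$, by the Lipschitz bound for $\kappa_0$. Thus
\begin{equation}\label{f2}
P\ge-Ch^*(x)|B_r|-CD .
\end{equation}

Finally, $w\cdot\sigma\ge|\sigma|/2$ gives $\mathfrak m_{j_*}\le2P+2t_0$, and so $D\le2\gamma_0P+3Z$. Inserting this in \eqref{f2} gives
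$$P\ge-C\big(h^*(x)|B_r|+Z\big).$$
Inserting it in \eqref{f1} gives
$$p_\infty\ge(1-C\gamma_0)P-CZ.$$
Since $C\gamma_0<1$ for $K$ large, these two inequalities yield \eqref{pointwise}. This completes the proof of Lemma \ref{local}, and with it the proofs of Theorems \ref{thm2} and \ref{thm1}. \qed

\begin{thebibliography}{99}

\bibitem{AP} J. M. Aldaz and J. P\'erez L\'azaro, \emph{Functions of bounded variation, the derivative of the one dimensional maximal function, and applications to inequalities}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2443--2461.

\bibitem{BBBB} R. E. Barlow, D. J. Bartholomew, J. M. Bremner and H. D. Brunk, \emph{Statistical inference under order restrictions}, Wiley, 1972.

\bibitem{BCHP} J. Bober, E. Carneiro, K. Hughes and L. B. Pierce, \emph{On a discrete version of Tanaka's theorem for maximal functions}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1669--1680.

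\bibitem{CW} E. Carneiro and J. Weigt, \emph{On the variation and asymptotics of maximal functions}, arXiv:2610.18544 (2026).

\bibitem{CT} M. G. Crandall and L. Tartar, \emph{Some relations between nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc. \textbf{78} (1980), 385--390.

\bibitem{HO} P. Haj\l asz and J. Onninen, \emph{On boundedness of maximal functions in Sobolev spaces}, Ann. Acad. Sci. Fenn. Math. \textbf{29} (2004), 167--176.

\bibitem{Ki} J. Kinnunen, \emph{The Hardy-Littlewood maximal function of a Sobolev function}, Israel J. Math. \textbf{100} (1997), 117--124.

\bibitem{Ku} O. Kurka, \emph{On the variation of the Hardy-Littlewood maximal function}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 109--133.

\bibitem{Lo} Z. Long, \emph{Endpoint gradient bounds for centered convex maximal operators and probability kernels}, arXiv:2610.35760 (2026).

\bibitem{Lu} H. Luiro, \emph{The variation of the maximal function of a radial function}, Ark. Mat. \textbf{56} (2018), 147--161.

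\bibitem{OAI} OpenAI, \emph{An endpoint gradient bound for the centered disk maximal operator}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{St} E. M. Stein, \emph{The development of square functions in the work of A. Zygmund}, Bull. Amer. Math. Soc. \textbf{7} (1982), 359--376.

\bibitem{SS} E. M. Stein and J.-O. Str\"omberg, \emph{Behavior of maximal functions in $\R^n$ for large $n$}, Ark. Mat. \textbf{21} (1983), 259--269.

\bibitem{Ta} H. Tanaka, \emph{A remark on the derivative of the one-dimensional Hardy-Littlewood maximal function}, Bull. Austral. Math. Soc. \textbf{65} (2002), 253--258.

\bibitem{Te} F. Temur, \emph{On regularity of the discrete Hardy-Littlewood maximal function}, arXiv:1303.3993 (2013).

\bibitem{We} J. Weigt, \emph{The variation of the uncentered maximal operator with respect to cubes}, J. Eur. Math. Soc.

\end{thebibliography}

\end{document}
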